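# Stein's paradox needs only a finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $X=\theta+Y$ in $\mathbb R^d$, $d\ge3$, and estimate $\theta$ under squared loss. We show that $X$ is inadmissible for every centred noise law with finite, invertible covariance. The best possible improvement at infinity has the same constant $(d-2)^2$ for every such law. In high dimension, if no direction carries a macroscopic share of the variance, a weak law of large numbers for $|Y|^2$ suffices to obtain the full Gaussian improvement at all $\theta$ simultaneously. For isotropic log-concave noise, the unmodified James–Stein estimator dominates $X$ as soon as $d\ge33$, and this fails for $3\le d\le7$. Finally, a single estimator can dominate $X$ over a class of laws with bounded $p$-th moment if and only if $p\ge3$.

## 1. Introduction

Throughout, $X=\theta+Y$ with $EY=0$ and $0<E|Y|^2<\infty$. Put
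$$\Sigma=EYY^{\mathsf T},\qquad \tau=\operatorname{tr}\Sigma,\qquad \kappa=\|\Sigma\|,$$
where $\|\cdot\|$ is the operator norm. The *gain* of an estimator $\delta(x)=x-g(x)$ is
$$G_\delta(\theta)=\tau-E|\delta(X)-\theta|^2=E\big[2\langle Y,g(X)\rangle-|g(X)|^2\big].\tag{1}$$
Note that $G_\delta(\theta)\ge0$ implies $E|g(X)|^2\le4\tau$. The James–Stein estimators and the positive-part estimator are
$$S_\lambda(x)=\Big(1-\frac{\lambda}{|x|^2}\Big)x,\qquad S^+(x)=\Big(1-\frac{\tau}{|x|^2}\Big)_+x .$$

### Previous results

**Domination at every $\theta$.** Stein [13] and James and Stein [10] proved that $X$ is inadmissible for Gaussian noise when $d\ge3$. They also treated non-Gaussian noise under fourth-moment assumptions, using $x-bx/(a+|x|^2)$. Brown [5] extended this to general location problems and losses, under additional moment conditions. Explicit dominating estimators are known for spherically symmetric laws [3], for independent symmetric coordinates with four moments [12], and for sign-invariant laws with three moments [14]. Evans and Stark [7] asserted inadmissibility when $Y$ has finite variance and is distributed as a stopped Brownian motion. An apparent error in their proof is pointed out in [8].

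**High dimension.** Fathi, Goldstein, Reinert and Saumard [8] study $S_\lambda$ without symmetry assumptions. They obtain domination at every $\theta$ when $Y$ has a Stein kernel bounded above and below (their Theorem 3.1).

Their general results (Theorems 3.2 and 3.3) give a positive gain for large $d$ when $\tau\asymp d$ and $|\theta|^2=O(d)$. They require a negative moment bound on $|X|$ and one of the following:

- a Stein kernel $T$ with $\operatorname{Var}(\operatorname{tr}T)+E\|T-\Sigma\|_{HS}^2=o(d^2)$;
- a Poincaré constant $C_P=o(\sqrt d)$.

For isotropic log-concave noise they deduce $G_{S_{d-2}}(\theta)>0$ when $|\theta|^2\le Ad$ and $d\ge d_0(A)$, with $d_0$ unspecified. The Poincaré constant of such laws is now known to be bounded [2], but the statement of their theorem still restricts $\theta$. They also give sufficient conditions for adaptivity in Pinsker's theorem. The asymptotic domination theorem of McCormack and Hoff [11], for independent coordinates, likewise restricts the growth of $\theta$.

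### New results

The first theorem removes all structural and higher-moment assumptions.

**Theorem 1.** Let $d\ge3$ and let $\Sigma$ be invertible.

(a) For every $0<c<(d-2)^2$ there are $a>0$ and a probability measure $\sigma$ on $\mathbb R^d$ such that
$$\delta(x)=x-(d-2)\int\frac{\Sigma^{-1}(x+z)}{a^2+|\Sigma^{-1}(x+z)|^2}\,\sigma(dz)$$
satisfies
$$G_\delta(\theta)\ge \frac{c}{a^2+|\Sigma^{-1}\theta|^2}\qquad\text{for all }\theta\in\mathbb R^d .$$

(b) Every estimator with $G_\delta\ge0$ everywhere satisfies
$$\liminf_{|\theta|\to\infty}|\Sigma^{-1}\theta|^2\,G_\delta(\theta)\le(d-2)^2 .$$

Applying (a) on the range of $\Sigma$ shows that $X$ is inadmissible whenever $\operatorname{rank}\Sigma\ge3$. Hence, in any location model, every translation-equivariant estimator with finite risk whose error is not confined to an affine plane is inadmissible: subtract its bias and apply (a).

The second theorem strengthens the general high-dimensional results of [8]. Put $V=|Y|^2/\tau-1$ and
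$$\Delta=E\min(V^2,|V|),\qquad \varepsilon=35\frac\kappa\tau+20\Delta,\qquad \Delta_3=E\big[(1+V)^{3/2};\,V>1\big].$$
Along a sequence of laws, $\Delta\to0$ if and only if $|Y|^2/\tau\to1$ in probability, because $V\ge-1$ and $EV=0$. The benchmark is
$$G^*(\theta)=\frac{\tau^2}{\tau+|\theta|^2},$$
the gain of the best multiple of $X$ chosen with knowledge of $\theta$.

**Theorem 2.** The following hold for every noise law, in every dimension.

(a) If $\varepsilon<1$, there is a probability measure $\sigma$ such that $\delta(x)=\int[S^+(x+z)-z]\,\sigma(dz)$ satisfies $G_\delta(\theta)\ge(1-\varepsilon)G^*(\theta)$ for all $\theta$.

(b) For all $\theta$,
$$|G_{S^+}(\theta)-G^*(\theta)|\le\min\big\{\varepsilon\tau,\ (\varepsilon+56\Delta_3)\,G^*(\theta)\big\}.$$

(c) $G^*(0)-G_{S^+}(0)\ge\tau\Delta^2/4$.

Section 4 compares this with [8]. In particular, for $S^+$ the condition $C_P=o(\sqrt d)$ is relaxed to $C_P=o(d)$, with no restriction on $\theta$ and no negative moment assumption. We also get a necessary and sufficient condition for Pinsker adaptivity.

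**Theorem 3.** Let $Y$ be log-concave with $\Sigma=I$, and let $d\ge33$. If
$$0<\lambda\le\max(d-1,\,2d-39),$$
then $G_{S_\lambda}(\theta)>0$ for every $\theta$. In particular, $S_{d-2}$ dominates $X$.

Conversely, for each $d\ge3$ there is an isotropic log-concave law under which $S_\lambda$ fails to dominate $X$ for every positive $\lambda\ge2(d-2)(d-3)/(d+1)$. This includes $\lambda=d-2$ when $d\le7$.

Thus the Gaussian range $0<\lambda<2d-4$ survives, up to an additive constant, for all isotropic log-concave laws.

The measure $\sigma$ in Theorem 1 depends on the noise law. The last theorem shows that, below three moments, some such dependence is unavoidable and estimators of the classical form cannot work. Let $N\sim\mathcal N(0,I)$.

**Theorem 4.** Let $d\ge3$.

(a) Let $p\ge2$ and $M>E|N|^p$. Let $\mathcal P$ be the class of centred laws with $\Sigma=I$ and $E|Y|^p\le M$. There is an estimator other than $\delta(x)\equiv x$ with $G_\delta\ge0$ everywhere under every law in $\mathcal P$ if and only if $p\ge3$.

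(b) There is a centred law with scalar covariance and finite moments of all orders $p<3$ that has the following property. Suppose $g\not\equiv0$ is $C^1$ outside a ball, with $g(x)\to0$ and $\|\nabla g(x)\|=O(|x|^{-2})$ at infinity. Then $x-g(x)$ has negative gain at some $\theta$.

The "if" part of Theorem 4(a) is a version of the classical argument, included for completeness. The only deep external result we use is the sharp thin-shell inequality of Chen and Klartag [6], and it is needed only for log-concave noise.

## 2. Averaging over shrinkage targets

For a positive measure $\eta$ of mass $q$ and a number $c>q$, define the probability measure
$$\sigma=\Big(1-\frac qc\Big)\sum_{j\ge0}c^{-j}\eta^{*j}.\tag{2}$$
Here $\eta^{*0}$ is the unit mass at $0$. The series telescopes:
$$c\,\sigma-\eta*\sigma=(c-q)\,\eta^{*0}.\tag{3}$$

**Lemma 5.** Let $g$ and $w\ge0$ be bounded and measurable. Suppose $\delta(x)=x-g(x)$ satisfies
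$$G_\delta(\theta)\ge c\,w(\theta)-\int w(\theta+z)\,\eta(dz)\qquad\text{for all }\theta,$$
where $\eta$ has mass $q<c$. Then, with $\sigma$ as in (2), the estimator $\bar\delta(x)=x-\int g(x+z)\sigma(dz)$ satisfies $G_{\bar\delta}\ge(c-q)w$.

*Proof.* The expression (1) is concave in $g$. By Jensen's inequality and (3),
$$G_{\bar\delta}(\theta)\ge\int G_\delta(\theta+z)\,\sigma(dz)\ge\int w(\theta+z)\,(c\sigma-\eta*\sigma)(dz)=(c-q)w(\theta).\qquad\square$$

Only the mass of $\eta$ matters here, not its tails. This is why two moments will suffice. Shrinkage towards several targets goes back to George [9], and (2) is the usual resolvent construction of potential theory.

We also need an elementary bound.

**Lemma 6.** If $w(x)=(a^2+|x|^2)^{-1}$, then
$$\int_0^1w(\theta+uy)\,du\le4\max\Big(1,\frac{\pi|y|}a\Big)w(\theta),\qquad w(\theta+y)\le4\max\Big(1,\frac{|y|^2}{a^2}\Big)w(\theta).$$

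*Proof.* The function $w^{-1/2}$ is 1-Lipschitz. So if $4|y|^2w(\theta)\le1$, both left sides are at most $4w(\theta)$. Otherwise, bound them by $\pi/(a|y|)$ and $1/a^2$ respectively, and multiply these bounds by $4|y|^2w(\theta)>1$. $\square$

Below, $U$ is uniform on $[0,1]$ and independent of $Y$.

## 3. Proof of Theorem 1

### Part (a)

We start from Stein's vector field, adapted to $\Sigma$ as in Berger [1]. Put $B=\Sigma^{-1}$, $\lambda=d-2$, and
$$w(x)=\frac1{a^2+|Bx|^2},\qquad h(x)=w(x)Bx,\qquad u(x)=\sqrt{w(x)}\,Bx .$$
The Jacobian of $h$ is $H=w\,(I-2uu^{\mathsf T})B$. Since $|u|\le1$,
$$|h|^2\le w,\qquad\|H\|\le\|B\|w,\qquad\operatorname{tr}(H\Sigma)\ge\lambda w .$$
Let $\delta_a(x)=x-\lambda h(x)$. Since $E\langle Y,h(\theta)\rangle=0$,
$$G_{\delta_a}(\theta)\ge E\big[2\lambda\,Y^{\mathsf T}H(\theta+UY)Y-\lambda^2w(\theta+Y)\big].\tag{4}$$
We compare the integrand with $2\lambda Y^{\mathsf T}H(\theta)Y-\lambda^2w(\theta)$, whose expectation is at least $\lambda^2w(\theta)$.

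Fix $R>0$. Both $\log w$ and $u$ are Lipschitz with constant $\|B\|/a$. So on $\{|Y|\le R\}$ the two integrands differ by at most $e_{R,a}w(\theta)$. Here $e_{R,a}$ depends only on $d,\|B\|,R,a$, and tends to $0$ as $a\to\infty$.

For the event $\{|Y|>R\}$, define a positive measure $\eta$ by
$$\int\varphi\,d\eta=E\big[2\lambda\|B\|\,|Y|^2\varphi(UY)+\lambda^2\varphi(Y);\ |Y|>R\big].$$
Its mass $q_R$ tends to $0$ as $R\to\infty$. On this event, the expected absolute difference of the two integrands is at most $q_Rw(\theta)+\int w(\theta+z)\eta(dz)$. Therefore
$$G_{\delta_a}(\theta)\ge(\lambda^2-q_R-e_{R,a})\,w(\theta)-\int w(\theta+z)\,\eta(dz).\tag{5}$$
Choose $R$, and then $a$, so that $\lambda^2-2q_R-e_{R,a}\ge c$. Lemma 5 gives the result. $\square$

### Part (b)

We use a Bayes risk bound. The prior is convolved with a measure of the form (2), which masks large values of the noise.

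Let $f$ be a smooth positive probability density such that $\log f$ has bounded first and second derivatives. Then $|\nabla f|\le Kf$ and $\|\nabla^2f\|\le Kf$ for some $K$. Put $f_T(x)=T^{-d}f(x/T)$. We claim that
$$\limsup_{T\to\infty}T^2\int G_\delta f_T\le\int\frac{|\Sigma\nabla f|^2}{f}.\tag{6}$$

The measure $\eta_T(dy)=|y|\mathbf 1_{\{|y|>T\}}P(Y\in dy)$ has mass $q_T=o(1/T)$. Choose $c_T>q_T$ with $c_T=o(1/T)$ and $q_T/c_T\to0$. Let $\sigma_T$ be the corresponding measure (2), and put $F=f_T*\sigma_T$. Then
$$F\ge(1-o(1))f_T,\qquad\eta_T*F\le c_TF,\qquad|\nabla F|\le \frac KTF,\qquad\|\nabla^2F\|\le \frac K{T^2}F.$$
In particular, $e^{-K|y|/T}\le F(x-y)/F(x)\le e^{K|y|/T}$.

Put $m(x)=EF(x-Y)$ and $v(x)=E[YF(x-Y)]$. Then $m\ge(1-o(1))F$ uniformly in $x$. Apply Taylor's formula on $\{|Y|\le T\}$, and use $EY=0$ and $\eta_T*F\le c_TF$. This gives
$$\frac{|v+\Sigma\nabla F|}{F}\le q_T+\frac KTE\big[|Y|^2;|Y|>T\big]+\frac{Ke^K}{2T^2}E\big[|Y|^3;|Y|\le T\big]+c_T .$$
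The right side is $o(1/T)$, by dominated convergence.

Since $E|g(\theta+Y)|^2\le4\tau$ for all $\theta$, Fubini's theorem applies, and
$$\int G_\delta F=\int\big(2\langle v,g\rangle-m|g|^2\big)\le\int\frac{|v|^2}m\le(1+o(1))\bigg[\Big(\int\frac{|\Sigma\nabla F|^2}F\Big)^{1/2}+o(1/T)\bigg]^2 .$$
By Cauchy–Schwarz, convolution with a probability measure does not increase Fisher information. Hence
$$\int\frac{|\Sigma\nabla F|^2}F\le T^{-2}\int\frac{|\Sigma\nabla f|^2}f .$$
As $G_\delta\ge0$ and $F\ge(1-o(1))f_T$, the claim (6) follows.

Now take $f(\theta)\propto p_\alpha(\Sigma^{-1}\theta)$, where $p_\alpha$ is the probability density
$$p_\alpha(x)\propto(\alpha^2+|x|^2)^{-(d-2)/2}e^{-\sqrt{1+|x|^2}},\qquad\alpha>0 .$$
Let $A_\alpha=\int|x|^{-2}p_\alpha$, and let $\ell$ be the lower limit in (b). We have $|\nabla\log p_\alpha|\le(d-2)/|x|+1$. Fatou's lemma applied to $\int T^2G_\delta(T\theta)f(\theta)\,d\theta$, together with (6), gives
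$$\ell A_\alpha\le\big((d-2)\sqrt{A_\alpha}+1\big)^2 .$$
As $\alpha\to0$, the normalising constant of $p_\alpha$ has a finite positive limit, while $|x|^{-d}$ is not integrable at $0$. So $A_\alpha\to\infty$, and $\ell\le(d-2)^2$. $\square$

## 4. Proof of Theorem 2

By scaling, assume $\tau=1$. Put
$$t=|\theta|,\quad m=1+t^2,\quad D=\max(1,|X|^2),\quad\zeta=\langle\theta,Y\rangle,\quad\xi=|X|^2-m=2\zeta+V .$$
Let $w(x)=(1+|x|^2)^{-1}$, and write $\Delta=\Delta_1+\Delta_2$ with
$$\Delta_1=E[V^2;V\le1],\qquad\Delta_2=E[V;V>1].$$
For $\phi(b)=2b\langle Y,X\rangle-b^2|X|^2$ we have
$$G_{S^+}(\theta)=E\phi(1/D),\qquad G^*(\theta)=w(\theta)=1/m=E\phi(1/m).$$
We estimate $\Phi=\phi(1/D)-\phi(1/m)$ on two events.

**The event $V\le1$.** Direct algebra gives
$$\Phi=\frac{m-D}{mD}\Big[V+\Big(1-\frac1m\Big)\xi+(1-|X|^2)_+\Big].$$
Since $m\ge1$, we have $|m-D|\le|\xi|$ and $0\le(1-|X|^2)_+\le\xi_-$. So the bracket has absolute value at most $|V|+|\xi|$. Moreover $|Y|^2\le2$, so
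$$m\le1+(|X|+\sqrt2)^2\le7D .$$
Using $E\zeta^2\le\kappa t^2$ and Cauchy–Schwarz,
$$E[|\Phi|;V\le1]\le\frac{14}{m^2}\big(2t\sqrt\kappa+\sqrt{\Delta_1}\big)\big(t\sqrt\kappa+\sqrt{\Delta_1}\big)\le\frac{14}{m}\sqrt{(4\kappa+\Delta_1)(\kappa+\Delta_1)}\le\frac{35\kappa+14\Delta_1}m .$$

**The event $V>1$.** Let $h(x)=x/\max(1,|x|^2)$. This map is Lipschitz and satisfies $|h|^2\le2w$. Off the unit sphere, $\|\nabla h\|\le2w$. We also have
$$|h(\theta)-\theta/m|\le1/m,\qquad |X|^2\le m(1+|Y|^2).$$
Write
$$\Phi=2\langle Y,h(X)-h(\theta)\rangle-|h(X)|^2+2\Big\langle Y,h(\theta)-\frac\theta m\Big\rangle-\frac{2|Y|^2}m+\frac{|X|^2}{m^2}.$$
For $|Y|^2>2$ we have $2|Y|+3|Y|^2+1\le5|Y|^2\le10V$. Hence
$$|\Phi|\le4|Y|^2\int_0^1w(\theta+uY)\,du+2w(\theta+Y)+\frac{10V}m .$$

**Conclusion.** Define $\eta$ by
$$\int\varphi\,d\eta=E\big[4|Y|^2\varphi(UY)+2\varphi(Y);\,V>1\big].$$
Its mass $q$ is at most $10\Delta_2$. With $\varepsilon_0=35\kappa+14\Delta_1+10\Delta_2$, we have shown that
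$$|G_{S^+}(\theta)-w(\theta)|\le\varepsilon_0w(\theta)+\int w(\theta+z)\,\eta(dz),\qquad\varepsilon_0+q\le\varepsilon .$$

Part (a) follows from Lemma 5 with $c=1-\varepsilon_0$. The first bound in (b) follows from $w\le1$. The second follows from Lemma 6, which gives
$$\int w(\theta+z)\,\eta(dz)\le E\big[16\pi|Y|^3+8|Y|^2;V>1\big]\,w(\theta)\le56\Delta_3\,w(\theta).$$

For (c), the risk of $S^+$ at $0$ is $r_0=E[V_+^2/(1+V)]$, with the integrand read as $0$ when $V\le0$. By Cauchy–Schwarz and $E(1+V)=1$,
$$\Delta\le E|V|=2EV_+\le2\sqrt{r_0}.\qquad\square$$

### Comparison with [8]

Consider the regime $\tau\asymp d$, $\kappa=o(d)$.

**Stein kernels.** Suppose $E\langle Y,\mathbf f(Y)\rangle=E\langle T,\nabla\mathbf f(Y)\rangle$ for smooth Lipschitz $\mathbf f$. Take $\mathbf f(y)=y\,\varphi(|y|^2/\tau)$ with $\varphi(u)=(u-1)/(u+1)$. Since $|\varphi|\le1$ and $0\le 2u\varphi'(u)\le1$,
$$\frac{\tau\Delta}3\le\tau E\frac{V^2}{V+2}\le E|\operatorname{tr}T-\tau|+\kappa+E\|T-\Sigma\| .$$
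So the hypotheses of [8, Theorem 3.2] imply $\varepsilon\to0$. The latter condition is much weaker. It holds for i.i.d. coordinates with any fixed law of finite variance, and $\Delta_3\to0$ as well if that law has a third moment.

**Poincaré inequalities.** We always have $\varepsilon+56\Delta_3\le35\kappa/\tau+179\,EV^2$. A Poincaré inequality gives $\kappa\le C_P$ and $EV^2\le4C_P/\tau$. Therefore
$$\sup_\theta\Big|\frac{G_{S^+}(\theta)}{G^*(\theta)}-1\Big|\le\frac{751\,C_P}\tau .$$

**The untruncated estimator.** In the normalisation $\tau=1$,
$$E\Big|\frac X{|X|^2}-\frac Xm\Big|^2=E\frac{-\xi}{m|X|^2}\le(E|X|^{-4})^{1/2}\,\frac{\|\xi_-\|_2}m\le(E|X|^{-4})^{1/2}\big(\sqrt\kappa+\sqrt\Delta\big).$$
Now return to general $\tau$. Suppose $\varepsilon\to0$, $\lambda=O(\tau)$, and $\tau^2E|X|^{-4}=O(1)$, the last as assumed in [8]. Comparing $S_\lambda(X)$ with $(1-\lambda/E|X|^2)X$ gives
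$$G_{S_\lambda}(\theta)=\frac{\lambda(2\tau-\lambda)}{\tau+|\theta|^2}+o(\tau).$$
This recovers the asymptotic conclusions of [8, Theorems 3.2 and 3.3] in this regime, with no Stein kernel or Poincaré inequality.

**Pinsker adaptivity.** Finally, let $\Sigma=(\tau/d)I$ with $\tau$ fixed and $d\to\infty$. By parts (b) and (c),
$$\sup_{|\theta|\le c}E|S^+(X)-\theta|^2\to\frac{\tau c^2}{\tau+c^2}\quad\text{for every }c>0$$
holds if and only if $|Y|^2\to\tau$ in probability.

## 5. Proof of Theorem 3

We use the following result of Chen and Klartag [6, Theorem 1.1]: every isotropic log-concave vector $W$ in $\mathbb R^n$ satisfies
$$\operatorname{Var}(|W|^2)\le8n.\tag{7}$$

### A Laplace transform bound

The differential inequality in the next proof is due to Brazitikos and Milman [4]. They deduce from it the bound $\exp\{-\frac n8(1-e^{-8s})\}$. We integrate it differently and obtain a stronger bound, which decays as $s\to\infty$ and so controls negative moments.

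**Lemma 7.** If $W$ is isotropic and log-concave in $\mathbb R^n$, then $Ee^{-s|W|^2}\le(1+8s)^{-n/8}$ for all $s\ge0$.

*Proof.* Let $E_u$ denote expectation under the law of $W$ reweighted by $e^{-u|W|^2}$. This law is log-concave. Let $C_u$ be its covariance, and put
$$b(u)=\frac1nE_u|W|^2,\qquad \ell(u)=-\frac1n\log\det C_u .$$
Differentiation gives
$$b'=-\frac1n\operatorname{Var}_u|W|^2<0,\qquad\ell'=\frac1n\operatorname{Cov}_u\big(|C_u^{-1/2}(W-E_uW)|^2,\ |W|^2\big).$$
By (7) and Cauchy–Schwarz, $(\ell')^2\le-8b'$.

The function $e=\ell+\log b$ is nonnegative by the arithmetic–geometric mean inequality, and $e(0)=0$. Expanding $(\ell')^2=(e'-b'/b)^2$ and dropping $(e')^2$, we get
$$8\ge-\frac{b'}{b^2}+\frac{2e'}b .$$
Let $\beta=b(s)$. Multiply by $b-\beta\ge0$ and integrate over $[0,s]$:
$$8\int_0^sb-8s\beta\ge\beta-1-\log\beta+2\int_0^s\Big(1-\frac\beta b\Big)e' .$$
Integrating by parts, the last integral equals $-\int_0^se\beta b'/b^2\ge0$. Hence
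$$8\int_0^sb\ge(1+8s)\beta-1-\log\beta\ge\log(1+8s).$$
Finally, $-\log Ee^{-s|W|^2}=n\int_0^sb$. $\square$

Let $r=|W|$, $\rho=Er$ and $n>16$. Integrating Lemma 7 against $ds$ and $s\,ds$ gives
$$Er^{-2}\le\frac1{n-8},\qquad(Er^{-4})^{1/2}\le h_n:=\frac1{\sqrt{(n-8)(n-16)}}.\tag{8}$$

The right side in Lemma 7 is the Laplace transform of a Gamma law with shape $k=n/8$ and scale $8$. Also, $\sqrt x$ is a positive multiple of $\int_0^\infty(1-e^{-sx})s^{-3/2}ds$. Thus $\rho\ge\sqrt8\,\Gamma(k+\frac12)/\Gamma(k)$.

We have the classical inequality $\Gamma(k+\frac12)^2/\Gamma(k)^2\ge k-\frac14$. Indeed, the ratio of the two sides decreases under $k\mapsto k+1$ and tends to $1$. Consequently
$$n-2\le\rho^2\le n.\tag{9}$$

### Domination

Let $n=d-1\ge32$ and $\theta=t\mathbf e$, with $t\ge0$ and $|\mathbf e|=1$. Write $Y=Z\mathbf e+W$ with $W\perp\mathbf e$. Both $Z$ and $W$ are isotropic and log-concave. So (8) and (9) hold, and $EZ^4\le9$ by (7).

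Introduce the complex numbers
$$z=t+Z+ir,\qquad z_0=Ez=t+i\rho,\qquad\omega=z-z_0 .$$
Then $|z|=|X|\ge r$, $|\omega|^2=Z^2+(r-\rho)^2$, and $E|\omega|^2=1+n-\rho^2\le3$. By (1), $G_{S_\lambda}(\theta)=2\lambda J(\lambda/2)$, where
$$J(a)=1-t\operatorname{Re}E\frac1z-aE\frac1{|z|^2}.$$
The function $J$ is decreasing. It therefore suffices to prove $J(n/2)>0$ for $n\ge32$, and $J(n-\frac{37}2)>0$ for $n\ge37$. In both cases $\rho^2/2\le a\le n-8$.

We have the identities
$$\frac{z_0}z=1-\frac\omega{z_0}+\frac{\omega^2}{z_0z},\qquad\Big|\frac{z_0}z\Big|^2=2\operatorname{Re}\frac{z_0}z-1+\frac{|\omega|^2}{|z|^2}.$$
Take expectations and put $Q=2/(\rho r)+1/r^2$. This gives
$$|z_0|^2\operatorname{Re}E\frac1z\le t+E\frac{|\omega|^2}{|z|},\qquad|z_0|^2E\frac1{|z|^2}\le1+E\big[|\omega|^2Q\big].$$
Therefore
$$|z_0|^2J(a)\ge\rho^2-E\Big[|\omega|^2\frac t{|z|}\Big]-a\big(1+E[|\omega|^2Q]\big).\tag{10}$$

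Next we eliminate $t$. Cauchy–Schwarz applied to $t=(t+Z)\cdot1+r\cdot(-Z/r)$ gives
$$\frac t{|z|}\le\sqrt{1+\frac{Z^2}{r^2}}\le1+\min\Big(\frac{|Z|}r,\frac{Z^2}{2r^2}\Big).$$
Hence
$$E\Big[|\omega|^2\frac t{|z|}\Big]\le3+E\frac{|Z|^3}r+\frac12E\Big[Z^2\Big(1-\frac\rho r\Big)^2\Big].\tag{11}$$
Direct expansion, using $Er=\rho$, gives
$$1+E[(r-\rho)^2Q]=\rho^2Er^{-2},\qquad Q=\frac1{\rho^2}+\frac2{r^2}-\frac1{\rho^2}\Big(1-\frac\rho r\Big)^2.\tag{12}$$

Insert (11) and (12) in (10). The term $E[Z^2(1-\rho/r)^2]$ appears with coefficient $a/\rho^2-\frac12\ge0$, so it can be dropped. By Hölder's inequality and (8),
$$E[Z^2/r^2]\le3h_n,\qquad E[|Z|^3/r]\le\sqrt{27h_n}.$$
Using (8) and (9) once more, we obtain
$$|z_0|^2J(a)\ge(n-2)\Big(1-\frac a{n-8}\Big)-\Big(3+\frac a{n-2}+6ah_n+\sqrt{27h_n}\Big).\tag{13}$$

*Case $a=n/2$, $n\ge32$.* The first term of (13) is $(n-2)(n-16)/(2(n-8))$. It increases with $n$ and equals $10$ at $n=32$. The subtracted term decreases with $n$. At $n=32$ it is less than $3+0.54+4.90+1.18<10$.

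*Case $a=n-\frac{37}2$, $n\ge37$.* The first term exceeds $10.5$. Since $(n-13)h_n\le1$, we have $6ah_n\le6-33h_n$. So the subtracted term is at most
$$10+\sqrt{27h_n}-33h_n\le10+\frac{27}{132}<10.5 .$$

Thus $J(a)>0$ in both cases.

### The counterexample

Let $X$ have independent standard exponential coordinates, so that $\theta=(1,\dots,1)$ and $\Sigma=I$. Write $X=SP$, where $S=\sum_iX_i$ has the Gamma$(d)$ law and $P$ is independent of $S$ and uniform on the simplex. Then $E|P|^2=2/(d+1)$, so $A:=E|P|^{-2}>(d+1)/2$ by Jensen's inequality. We compute
$$\frac{G_{S_\lambda}(\theta)}{2\lambda}=1-E\frac{S+\lambda/2}{S^2|P|^2}=1-\frac A{d-1}\Big(1+\frac\lambda{2(d-2)}\Big).$$
This is negative when $\lambda\ge2(d-2)(d-3)/(d+1)$. $\square$

## 6. Proof of Theorem 4

### Part (a), $p\ge3$

Every law in $\mathcal P$ has $E|Y|^3\le M':=M^{3/p}$. Use (5) with $B=I$ and $R,a\ge1$. By Markov's inequality and Lemma 6, there is a constant $C_d$ such that
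$$q_R\le \frac{C_dM'}R,\qquad\int w(\theta+z)\,\eta(dz)\le C_dM'\Big(\frac1R+\frac1a\Big)w(\theta).$$
Choose $R$, and then $a$, depending only on $d$ and $M'$, so that $G_{\delta_a}\ge\lambda^2w/2$. This holds throughout $\mathcal P$.

### Part (a), $2\le p<3$

Suppose $x-g(x)$ has nonnegative gain throughout $\mathcal P$, and $g\not\equiv0$. After a translation, we may assume $v:=g(0)\ne0$. For any law $\nu$ with finite second moment, write $G^\nu(\theta)$ for the last expression in (1) with $Y\sim\nu$. It is linear in $\nu$.

We first record two Gaussian bounds. Let $\Theta$ be independent of $N$, with a smooth density $f$ and Fisher information $\mathcal I(f)=\int|\nabla f|^2/f<\infty$. Let $0<s\le1$ and put $\gamma_s^2=E|g(\Theta+sN)|^2$. This is finite, because $\mathcal N(0,I)\in\mathcal P$ and the density of $sN$ is at most $s^{-d}$ times that of $N$.

The conditional mean $E[sN\mid\Theta+sN]$ is $-s^2$ times the score of $\Theta+sN$. Its $L^2$ norm is therefore at most $\sqrt{\mathcal I(f)}$. Hence
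$$E\,G^{\mathcal N(0,s^2I)}(\Theta)\le2\gamma_s\sqrt{\mathcal I(f)}-\gamma_s^2\le\mathcal I(f).\tag{14}$$
For $s=1$ the left side is nonnegative, so
$$E|g(\Theta+N)|^2\le4\,\mathcal I(f).\tag{15}$$

Fix $\beta\in(p,3)$. For large $T$, put
$$q=T^{-\beta},\qquad s^2=\frac{1-4qT^2}{1-2q}\in(0,1].$$
Fix a smooth density $f$ with finite Fisher information, supported in $\{x:|x|\le1,\ \langle x,v\rangle\ge|v|/2\}$. Applying (14) to $T^{-d}f(\cdot/T)$, we find $\theta$ such that
$$|\theta|\le T,\qquad\langle\theta,v\rangle\ge T|v|/2,\qquad G^{\mathcal N(0,s^2I)}(\theta)\le\mathcal I(f)/T^2 .$$

Let $\nu$ be the mixture, with weights $q$, $q$ and $1-2q$, of
$$\text{the point mass at }-\theta,\qquad\mathcal N(\theta,\,4T^2I-2\theta\theta^{\mathsf T}),\qquad\mathcal N(0,s^2I).$$
It has mean $0$ and covariance $I$. Its $p$-th moment is at most $E|N|^p+O(T^{p-\beta})$. So $\nu\in\mathcal P$ for large $T$.

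The first component has gain $-2\langle\theta,v\rangle-|v|^2\le-T|v|$ at $\theta$. Under the second, $E|Y|^2\le4dT^2$, and $X$ has the law of $\Theta+N$ with $\Theta$ Gaussian of covariance at least $T^2I$. By (15), $E|g(X)|^2\le4d/T^2$, so this component has gain at most $8d$. Altogether,
$$G^\nu(\theta)\le-|v|T^{1-\beta}+8dT^{-\beta}+\mathcal I(f)T^{-2}.$$
Since $\beta<3$, this is negative for large $T$, a contradiction. $\square$

### Part (b)

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Give each point $\pm2^k\mathbf e_i$, for $k\ge1$ and $1\le i\le d$, probability proportional to $k8^{-k}$. This law is centred, has scalar covariance, and has all moments of order less than $3$.

Choose $x_0$ with $g(x_0)\ne0$, and $\mathbf e\in\{\pm\mathbf e_i\}$ with $\langle\mathbf e,g(x_0)\rangle>0$. Put $\theta_k=x_0+2^k\mathbf e$. Since $EY=0$,
$$G_\delta(\theta_k)\le2E\langle Y,\,g(\theta_k+Y)-g(\theta_k)\rangle .$$
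As $g(\theta_k)\to0$, the atom $-2^k\mathbf e$ contributes at most $-c\,k4^{-k}$ for large $k$, where $c>0$.

For every other atom $y$ and all large $k$, both $\theta_k$ and $\theta_k+y$ lie outside the ball of radius $2^{k-2}$ about the origin. They can be joined by a path of length at most $\pi|y|/2$ that avoids the interior of this ball. Hence
$$|g(\theta_k+y)-g(\theta_k)|\le C4^{-k}|y|.$$
It follows that $G_\delta(\theta_k)\le(2C\tau-ck)4^{-k}$, which is negative for large $k$. $\square$
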